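\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathbb U}
\newcommand{\Mh}{\mathcal M}
\newcommand{\Nh}{\mathcal N}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Ph}{\mathcal P}
\newcommand{\Rh}{\mathcal R}
\newcommand{\Vh}{\mathcal V}
\newcommand{\Wh}{\mathcal W}
\newcommand{\an}{\mathrm{an}}
\newcommand{\defin}{\mathrm{def}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{finrem}[lemma]{Final Remark}

\begin{document}
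\title{An O-minimal De Rham Theorem over the Real Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an o-minimal expansion of $\R_{\an,\exp}$ in which the de Rham theorem holds: on every definable real analytic manifold, compact or not, the complex of all definable real analytic differential forms computes singular cohomology. The structure has analytic cell decomposition and is exponentially bounded. The proof does not require parametric integrals to be definable. Instead, a primitive is made tame by adding a large exact form with a divergent expansion at infinity.
\end{abstract}
\maketitle

\section*{Introduction}
O-minimal geometry has a singular cohomology and a sheaf cohomology, and over the reals both give the classical groups; see Edmundo and Woerheide \cite{EW} and Edmundo, Jones and Peatfield \cite{EJP}. We ask whether there is an o-minimal structure on the real field whose definable differential forms also compute these groups.

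Huber, Kaiser and Oswal \cite{HKO} set up the definable de Rham complex in every regularity. They observe that it gives the wrong answer in $\R_\an$, where $dx/x$ has no primitive. They then prove a de Rham theorem in finite regularity for globally subanalytic manifolds, using as coefficients the constructible functions of Cluckers and Miller \cite{CM}. These are not the definable functions of a structure. They generate $\R_{\an,\exp}$, where the problem returns with $e^{x^2}dx$, see \cite{DMM2}. The Pfaffian closure of Speissegger \cite{Sp} supplies primitives of closed $1$-forms. In higher degree the classical primitive is a parametric integral. Bianconi and Figueiredo \cite{BF} obtain a Poincar\'e lemma for smooth definable forms, but only under the hypothesis that such integrals are definable in the Pfaffian closure.

We give an unconditional answer for real analytic forms. By Theorem~\ref{main}, \emph{there is an o-minimal expansion $\Rh$ of $\R_{\an,\exp}$ such that, for every $\Rh$-definable analytic manifold $X$, integration identifies the cohomology of the complex of all $\Rh$-definable analytic forms on $X$ with $H^\bullet_{\mathrm{sing}}(X,\R)$.} Manifolds, forms and primitives thus belong to one structure, and arbitrary real parameters are allowed. Neither compactness nor an embedding of $X$ is assumed. We also show that the sheaves of definable analytic forms are acyclic. This replaces the partitions of unity whose absence leaves the non-compact analytic case open in \cite{HKO}.

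The idea is to use the freedom in the choice of a primitive. Let $\omega$ be a closed definable analytic form of degree at least two on $\R^n$. After a definable change of coordinates it has a primitive $\eta$ of polynomial growth, which we do not know to be tame. We adjoin instead
\[ F=\eta+d\bigl(e^{|x|^2}\psi\bigr), \]
where the coefficients of $\psi$ have lacunary, rapidly divergent expansions at infinity. Compared with the second summand, $\eta$ is flat. We prove that \emph{all} analytic functions with these expansions preserve o-minimality, and that this forces $F$ to preserve it too. The property is checked by hand over $\R_\an$ only. It passes from each structure to the next, so the construction can be iterated.

That transcendence of Taylor series gives o-minimality goes back to Grigoriev \cite{Gri}, Le Gal and Rolin \cite{LR} and Le Gal \cite{LG}, and over $\R_\an$ to Rolin, Sanz and Sch\"afke \cite{RSS}. We use the o-minimality criterion of Lion \cite{Li} and Wilkie \cite{Wi}. Chernikov, Kaplan and Padgett \cite{CKP} also apply it by excluding nonstandard regular zeros. Section~2 adapts Wilkie's approximation of boundaries, the differential equations for limits of Lion, Miller and Speissegger \cite{LS,LMS}, and a growth argument of Rosenlicht \cite{Ro}.

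Section~1 fixes notation and lists the results that we quote. Section~2 introduces the class of structures in which the iteration runs. In Section~3 we write down the divergent series. Section~4 shows that functions with these expansions can be adjoined to $\R_\an$, and Section~5 that this remains so after adjoining forms such as $F$. In Section~6 we build $\Rh$ and prove the de Rham theorem.

\section{Setting}
\subsection{Notations and Preliminaries}
\begin{itemize}
\item Smooth means $C^\infty$ and analytic means real analytic. The tuple of derivatives of $f$ of order at most $r\le\infty$ at $x$ is $j^rf(x)$. The length of a tuple $z$ is $\#z$, and $\exp_l$ is the $l$-th iterate of $\exp$. A zero of a map is \emph{regular} if the differential is surjective there.
\item A \emph{structure} is an expansion of $\R_\an$. Definable means definable with real parameters, unless other parameters are named. We write $\Mh(F)$ for the expansion of $\Mh$ by $F$. We use \cite{D2} freely.
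\item As in \cite{HKO}, a definable manifold $X$ is Hausdorff and has a finite definable atlas. The site $X_\defin$ consists of the definable open sets with finite covers. We write $\Omega^k_\defin$ for the sheaf of definable analytic $k$-forms, called $\Omega^k_{\defin(\omega)}$ in \cite{HKO}.
\item We fix a sufficiently saturated elementary extension $\U$ of $\R$ equipped with \emph{all} subsets of all $\R^n$. An element of $\U$ is \emph{bounded} if its absolute value is below a real number, and \emph{infinite} otherwise. The standard part is $\st$. Degrees, orders and lengths are always standard integers. For positive infinite $u,u'$ we write $u\ll u'$ if $u^N<u'$ for all $N\in\N$.
\item Let $\Mh$ be o-minimal and $A\subset\U$ small. The definable closure of $\R\cup A$ is $\langle A\rangle_\Mh$. We call such sets \emph{$\Mh$-fields}; they are elementary substructures. The rank of this closure operator is $\rk$.
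\item The \emph{height} $\hgt(A)$ is the supremum of the lengths of chains $u_1\ll\dots\ll u_h$ of positive infinite elements of $\langle A\rangle_\an:=\langle A\rangle_{\R_\an}$.
\end{itemize}

\subsection{Quoted results}

\begin{fact}\label{omin}
\begin{enumerate}
\item (\cite{Li,Wi}) Let $\mathcal A_n\subset C^\infty(\R^n)$, $n\in\N$, be algebras that contain the polynomials and are stable under partial derivatives and affine substitutions. If every $G\in\mathcal A_n^n$ has finitely many regular zeros, then the expansion of the real field by all $\mathcal A_n$ is o-minimal.
\item (\cite{Sp}) If $\Mh$ is o-minimal and $F\in C^\infty(\R^n)$ has definable differential, then $\Mh(F)$ is o-minimal.
\end{enumerate}
\end{fact}

\begin{fact}\label{res} Let $\Mh$ be o-minimal.
\begin{enumerate}
\item (\cite{MS,D1}) If $S\subset\U^n$ is definable with parameters in $\U$, then $S\cap\R^n$ and $\st S$ are definable, and $\dim\st S\le\dim S$.
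\item (\cite{DL}) The convex hull $\Oh$ of an $\Mh$-field is a valuation ring whose residue field is canonically a model of the theory of $\Mh$. For an $\Mh$-field $L$, the image $\bar L$ of $L\cap\Oh$ is an elementary substructure. Every $\Mh$-field in $L\cap\Oh$ extends to a \emph{lift}, that is, an $\Mh$-field in $L\cap\Oh$ that maps isomorphically onto $\bar L$.
\item (\cite[\S3]{DMM1}) Adjoining one element to an $\R_\an$-field raises the rational dimension of its natural value group by at most one. Hence $\hgt(A,b)\le\hgt(A)+1$, and elements $u_1\ll\dots\ll u_h$ exceeding an $\R_\an$-field are independent over it.
\end{enumerate}
\end{fact}

\begin{fact}[Kergin interpolation, \cite{Ke,MM}]\label{kergin}
Let $f$ be smooth on a closed unit ball containing $p_0,\dots,p_D$. There is a polynomial of degree at most $D$ with the same $r$-jet as $f$ at each point that is listed at least $r+1$ times. Its norm is $O(\|f\|_{C^D})$. It differs from the Taylor polynomial of degree $D$ at $p_0$ by $O(\|f\|_{C^{D+1}}\max|p_i-p_0|)$. The constants depend only on $D$ and the dimension.
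\end{fact}

\begin{fact}\label{analytic}
\begin{enumerate}
\item (\cite[Theorem 0.1]{BM}) A compact subanalytic set is an analytic image of a compact analytic manifold of the same dimension. So a bounded tuple of $\R_\an$-rank $l$ is the value of convergent power series at an infinitesimal point of $\U^l$.
\item (\cite{Wh,Gra}) Let $(C_\nu)$ be a locally finite family of compact subsets of an analytic manifold, and let $r_\nu\in\N$, $\epsilon_\nu>0$. For every smooth form there is an analytic form within $\epsilon_\nu$ of it in $C^{r_\nu}(C_\nu)$ for all $\nu$.
\item (\cite{Ca,Gra}) Every analytic form on the intersection of two open sets $U_1,U_2$ is the difference of analytic forms on $U_1$ and $U_2$.
\end{enumerate}
\end{fact}

\begin{fact}[Fischer \cite{F1,F2}]\label{fischer}
Let $\Mh$ be o-minimal with smooth cell decomposition, and let $\exp$ be definable. Then definable smooth manifolds are affine, and definable continuous functions on open sets can be approximated by definable smooth ones in the definable Whitney topology. In particular, definable smooth partitions of unity exist, and a definable smooth manifold has a closed definable smooth embedding in some $\R^N$.
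\end{fact}

\section{Controlled Structures}

\begin{defn}
A structure is \emph{controlled} if it is o-minimal, has analytic cell decomposition, and for every definable smooth map $f$ on $\R^n$ the heights $\hgt(a,j^\infty f(a))$, $a\in\U^n$, have a common finite bound.
\end{defn}

By Fact~\ref{res}(3), $\R_\an$ is controlled. The union of a chain of controlled structures is controlled. In this section $\Mh$ is controlled.

\subsection{Growth of derivatives}

\begin{prop}\label{growth}
For a definable smooth function $f$ on $\R^n$ there is $l$ such that $\partial^\alpha f=O(\exp_l|x|)$ for all $\alpha$. In particular, $\Mh$ is exponentially bounded.
\end{prop}
\begin{proof}
Let $\rho\ge1$ bound the heights for $f$. Fix $\alpha$, and for $|b|<1$ put
\[ g_b=\bigl(1+(\partial^\alpha f)^2\bigr)\bigl(1+|x|^2+b\cdot x\bigr). \]
The component of $\nabla\log g_b(x)$ orthogonal to $x\ne0$ is submersive in $b$. By Sard's theorem we can fix $b$ so that it vanishes transversally. Its zero set is then a curve whose tangent line at $x$ is defined over $\R(x,j^\infty f(x))$.

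Choose definably a maximum point $x(T)$ of $g_b$ on $|x|^2=T$. It lies on this curve, and $2x\cdot x'=1$. So the germs at $+\infty$ in $L=\R(x(T),j^\infty f(x(T)))$ form a differential field. It contains $g_b(x(T))$, and it lies in the Hardy field of the o-minimal structure $\Mh(\exp)$.

If $u\in L$ and $u>\exp_lT$ with $l\ge3$, then
\[ \exp_{l-1}T<u'/u<(\log u)^2. \]
The first inequality follows from l'H\^opital's rule and the second from $(1/\log u)'\to0$. Iterating, and evaluating at an infinite $T$, we get a chain of length $l-1$. Hence $g_b(x(T))\le\exp_{\rho+2}T$ for large $T$, and $l=\rho+3$ works. For the last assertion, a definable $h$ is analytic on some $(a,\infty)$; consider $h(a+1+x^2)$.
\end{proof}

\subsection{Definable functions as limits}
Let $F$ be a finite family of smooth maps on Euclidean spaces, and $\Nh=\Mh(F)$. The \emph{basic functions} on $\R^n$ form the algebra generated by the $\Mh$-definable smooth functions and by the derivatives of components of $F$ composed with affine maps. They generate $\Nh$, because an analytic cell is a definable analytic image of a Euclidean space. Substituting elements of $\U$ for some variables gives the \emph{basic functions over $\U$}.

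In this subsection $\Nh$ is assumed o-minimal and definability refers to $\Nh$. ``Almost all'' means all outside a nowhere dense definable set.

\begin{lemma}\label{stder}
Let $g:\U^n\to\U$ be definable with parameters in $\U$. Put $\bar g(a)=\st g(a)\in[-\infty,\infty]$ for $a\in\R^n$. Then $\bar g$ is definable, and for almost all $a\in\R^n$ the following hold. We have $\st g(a')=\bar g(a)$ whenever $\st a'=a$. If $\bar g(a)\in\R$, then $\st\partial_ig(a)=\partial_i\bar g(a)$.
\end{lemma}
\begin{proof}
By Fact~\ref{res}(1), $\bar g$ is definable and almost every $a$ is the centre of a real box on which $g$ is $C^2$, all $\partial_ig$ and $\partial_i^2g$ have constant sign, and $\bar g$ is $C^1$ or constant. Monotonicity gives the first claim. By convexity or concavity, $\partial_ig(a)$ lies between the difference quotients with real increments $\pm\epsilon$. This gives the second.
\end{proof}

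\begin{lemma}\label{boundary}
Let $S\subset\R^n$ be definable. There is a basic map $\U^n\times\U^l\to\U^{l+1}$ over $\U$ whose zero set $V$ consists of regular zeros and satisfies $\bd S\subset\st\pi(V)$, where $\pi$ is the first projection.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the class of sets $S\subset\R^n$ for which there is a basic function $G(a,y)\ge0$ over $\U$ such that
\begin{itemize}
\item[(i)] for each $a\in S$, some $G(a,y)$ is bounded;
\item[(ii)] if $a\in\U^n$ and $G(a,y)$ are bounded, then $\st a\in S$.
\end{itemize}
These sets are definable, by Lemma~\ref{stder} applied to $\inf_yG$.

\emph{Step 1.} The class $\Sigma$ is stable under products with $\R$ and linear isomorphisms. The functions $G+G'$, $\tau^2G+(1-\tau)^2G'$ and $G+a_n^2$ show that it is stable under intersections, unions and projections.

It contains $\st\pi(V)$ whenever $V$ is the zero set of a basic function $h(a',y)$ over $\U$. To see this, let $c$ contain the parameters of $h$ and a non-zero infinitesimal. Choose a positive infinite $\lambda$ below the positive infinite elements of $\langle c\rangle$, then $1/\epsilon>\langle c,\lambda\rangle$, then $\Lambda>\langle c,\lambda,\epsilon\rangle$. Put
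\[ G=\lambda|a-a'|^2+\epsilon|y|^2+\Lambda h(a',y)^2. \]
For (i), take a point of $V$ over $\langle c\rangle$ with $\st a'=a$. For (ii), note that for every real $\rho>0$ the minimum of $h^2$ on $\{|a'-\st a|\le\rho,\ |y|\le1/\epsilon\}$ lies in $\langle c,\epsilon\rangle$ and is $O(1/\Lambda)$. So it is zero. In particular, $\Sigma$ contains the zero sets of basic functions and all semialgebraic sets.

\emph{Step 2.} The lemma holds for $S\in\Sigma$. Let $c$ be the parameters of $G$ and let $1/\epsilon>\langle c\rangle$. Replacing $G$ by $G+\epsilon|y-b|^2$ with $|b|\le1$ preserves (i) and (ii). By Sard's theorem we choose $b$ so that all zeros of $\partial_yG$ are regular. The function $\mu(a)=\min_yG(a,y)$ is continuous. Let $R$ be positive infinite and below the positive infinite elements of $\langle c,\epsilon,b\rangle$. The critical values of $G$ on $\{\partial_yG=0\}$ lie in this field, so $V=\{G=R,\ \partial_yG=0\}$ consists of regular zeros. We have $\mu<R$ on $S$ and $\mu>R$ on $\R^n\setminus S$. Hence $\bd S\subset\st\{\mu=R\}\subset\st\pi(V)$.

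\emph{Step 3.} It remains to show that $\Sigma$ is stable under complements, for then it contains all definable sets. Assume this in $\R^n$ and let $S\subset\R^{n+1}$ be in $\Sigma$. By Steps 1 and 2 and Fact~\ref{res}(1), $\bd S$ lies in a nowhere dense $B\in\Sigma$. The sets of $a\in\R^n$ such that $B_a$ has at least $l$ points are in $\Sigma$. By uniform finiteness and induction, the cardinality of $B_a$ divides $\R^n$ into finitely many sets $C_0,C_1,\dots,C_\infty\in\Sigma$.

For $l<\infty$, the set $B$ cuts $C_l\times\R$ into graphs and bands $T\in\Sigma$, and each fibre $T_a$ is contained in or disjoint from $S_a$. The set $C_\infty$ is nowhere dense. By the good directions lemma it has finite fibres over $\R^{n-1}$ after a linear change of coordinates. So $C_\infty\times\R$ is a finite union of sets $T\in\Sigma$ on which a linear projection to $\R^n$ is injective. In both cases, for the relevant projection $p$,
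\[ T\setminus S=T\cap p^{-1}\bigl(\R^n\setminus p(T\cap S)\bigr)\in\Sigma.\qedhere \]
\end{proof}

\begin{prop}\label{limit}
Let $f:\R^n\to\R^e$ be definable. There are a tuple $c$ in $\U$, a basic map $G(c,a,y)$ with $\#y$ components, and finitely many maps $y(a)$ definable over $c$ with the following property. For almost all $a\in\R^n$, one of the $y(a)$ is a regular zero of $G(c,a,\cdot)$ whose first $e$ coordinates have standard part $f(a)$.
\end{prop}
\begin{proof}
Taking products of systems, we may assume $e=1$. Apply Lemma~\ref{boundary} to the graph of $f$. Outside a nowhere dense set $B\subset\U^n$, the set $V$ is a finite union of graphs over open cells, and these consist of regular zeros of $G(c,a,\cdot)$. For $a\notin\st B$ we have $f(a)=\st y_1(a')$ for one of the graphs and some $a'$ with $\st a'=a$. Now use Lemma~\ref{stder}.
\end{proof}

\subsection{A criterion}
A \emph{point} is a member of the family $F$ together with an argument over $\U$. For a tuple $x$ of points, $j^rF(x)$ is the tuple of the corresponding jets. We call $F$ \emph{analytic over $\Mh$} if each member is locally of the form $A(x,g(x))$, with $A$ analytic and with one fixed $\Mh$-definable smooth map $g$ on the whole space. Then $F$ is $\Mh$-definable on every real ball, and
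\begin{equation}\label{local}
j^\infty F(x)\subset\langle x,j^\infty g(x)\rangle_\an\quad\text{for bounded }x.
\end{equation}

\begin{prop}\label{criterion}
Let $F$ be analytic over $\Mh$ and let $\Nh=\Mh(F)$ be o-minimal. Then $\Nh$ is controlled if the following two conditions hold.
\begin{itemize}
\item[(H)] For every basic map $G$ the heights $\hgt(w,j^\infty G(w))$ have a common finite bound.
\item[(R)] Let $\Bbbk\subset K$ be $\Nh$-fields with $\bar K=\Bbbk$ for the convex hull of $\Bbbk$. Let $w$ be a tuple in $K$, let $x$ be a tuple of points over $\langle w\rangle_\Mh$, and put $L=\langle w,j^\infty F(x)\rangle_\Mh$. Then $\bar L=\langle b,j^\infty F(v)\rangle_\Mh$ for a finite tuple $b$ and finitely many points $v$ with coordinates in $b$.
\end{itemize}
\end{prop}
\begin{proof}
Let $f$ be $\Nh$-definable and take $G,c$ from Proposition~\ref{limit}. Let $\mathfrak p$ be a complete $\Nh$-type of rank $n$ over $\R$. Choose $a\in\U^n$ so that a set $S$ definable over $c$ contains $a$ exactly when $S\cap\R^n\in\mathfrak p$. Then $a$ realizes $\mathfrak p$ and has rank $n$ over $c$. Put $\Bbbk=\langle a\rangle_\Nh$ and $K=\langle c,a\rangle_\Nh$.

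The elements of $K$ are the values $g(a)$ of functions definable over $c$, and the partial derivatives $\partial_i$ act on them. By Lemma~\ref{stder} we have $\bar K=\Bbbk$, and the residue map $g(a)\mapsto\bar g(a)$ commutes with the $\partial_i$. One of the maps $y$ gives a tuple $w=(c,a,y(a))$ such that $f(a)$ is the residue of some of its coordinates and $\partial_iw\subset\R(j^1G(w))$.

Let $x$ be the points at which $F$ is evaluated in $G(w)$, and let $L$ be as in (R). By the chain rule $L$ is stable under the $\partial_i$, and hence so is $\bar L$. We may include $f(a)$ in $b$. Then $\partial_ib$ is an $\Mh$-definable function of $b$ and some $j^RF(v)$. Both this function and $j^RF$ are analytic on a suitable analytic $\Mh$-cell containing their argument. They extend analytically from the cell to a definable open set. So $\partial_ib=\Gamma_i(b)$ with $\Gamma_i$ analytic and $\Nh$-definable.

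Write $b=\beta(a)$. On a definable open set in $\mathfrak p$, the map $\beta$ is a $C^1$ solution of $\partial_i\beta=\Gamma_i\circ\beta$ for all $i$. So $\beta$, and with it $f$, is analytic there. By compactness $f$ is analytic almost everywhere. The usual induction gives analytic cell decomposition.

Now let $f$ be smooth. The field $\R(w,j^\infty G(w))$ is stable under the $\partial_i$, so its residue field contains $j^\infty f(a)$. By Fact~\ref{res}(2),
\[ \hgt(a,j^\infty f(a))\le\hgt(w,j^\infty G(w)). \]
Thus (H) bounds the height at all points of rank $n$. For arbitrary $a_0$, take $a$ of rank $n$ infinitely close to $a_0$ over $\langle a_0\rangle_\Nh$. Then $(a_0,j^\infty f(a_0))$ is the residue of $(a,j^\infty f(a))$, and the same bound holds.
\end{proof}

\begin{cor}\label{liouville}
If $F$ is an analytic function on $\R^n$ with definable differential, then $\Mh(F)$ is controlled.
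\end{cor}
\begin{proof}
It is o-minimal by Fact~\ref{omin}(2). All derivatives of a basic map are polynomials in the derivatives of one $\Mh$-definable smooth map and a fixed number of values of $F$. So (H) follows from Fact~\ref{res}(3). In (R) the field $L$ has finite rank, and hence so has $\bar L$.
\end{proof}

\section{Lacunary Series}

A \emph{label} is a tuple $(n,j,\beta,p)$ with $1\le j\le n$, $\beta\in\N_0^n$ and $p\ge1$. Assign a label to each $b\ge1$ so that $p+|\beta|\le b$ and every label occurs infinitely often. The $b$-th \emph{block} consists of the monomials
\[ Y_j^{4^b+ip}\,Y^\beta,\qquad 0\le i<p, \]
in $n$ variables. Choose continuum many sets $A\subset\N$ with finite pairwise intersections, each containing every label infinitely often. For instance, cut $\N$ into intervals so that the $i$-th contains the first $i$ labels, and take unions of intervals along an almost disjoint family. Attach a number $n(A)$ to each $A$ so that every $n\ge1$ occurs continuum many times.

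\begin{defn}
Put $M_e=2^{(e!)^2}$, so that $M_e=M_{e-1}^{e^2}$. Let $\Wh$ be the set of the series $\hat\phi_A=\sum M_{|\gamma|}Y^\gamma$, summed over the blocks $b\in A$ in $n(A)$ variables.
\end{defn}

Fix $r\ge0$ and $\hat\phi_1,\dots,\hat\phi_m\in\Wh$, with $m\ge1$ and repetitions allowed. Let $P_i^e$ be the part of $\hat\phi_i$ of degree less than $e$. For arguments $y=(y_1,\dots,y_m)$, let $\Delta(y)$ be the product of all $|y_i|^2$ and of those $|y_i-y_{i'}|^2$, $i<i'$, for which $\hat\phi_i=\hat\phi_{i'}$.

\begin{prop}\label{formal}
Let $y_i(w),z_i(w)$ be tuples in $\R\{w_1,\dots,w_l\}$ with $y_i(0)=0$, and put $\Phi=(z_i-(j^r\hat\phi_i)(y_i))_{i\le m}$. Then a power of $\Delta(y)$ lies in the ideal of $\R[[w]]$ generated by $\Phi$ and the minors of size $\#\Phi$ of the Jacobian $D\Phi$.
\end{prop}
\begin{proof}
Suppose not. Then a one-dimensional prime of $\C[[w]]$ contains the ideal but not $\Delta(y)$. Normalization gives a \emph{bad arc}: a tuple $w(s)$ in $s\C[[s]]$ along which $\Phi=0$, $\Delta(y)\ne0$ and $a\cdot D\Phi=0$ for a non-zero row $a=(a_1,\dots,a_m)$ over $\C[[s]]$. We take $m$ minimal such that a bad arc exists. Then all $a_i$ are non-zero, for every bad arc.

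\emph{Step 1: choice of the arc.} The algebra generated over $\C\{w\}$ by all $(\partial^\alpha\hat\phi_i)(y_i)$ is stable under derivatives. Let $\mathfrak b$ be its ideal of elements vanishing on the arc. Choose $E=(E_1,\dots,E_\rho)$ in $\mathfrak b$, with $\rho$ maximal, such that after reordering the variables $J=\partial E/\partial(w_1,\dots,w_\rho)$ is invertible along the arc.

Over the complete valued field $\C((s))$, the set $E=0$ is near $w(s)$ an analytic graph over $w_{\rho+1},\dots,w_l$. The partial derivatives of $f$ along this graph are, up to sign, minors of size $\rho+1$ of $D(E,f)$ divided by $\det J$. By maximality they preserve $\mathfrak b[1/\det J]$. So each $f\in\mathfrak b$ vanishes on the graph near $w(s)$, and nearby points of the graph are bad arcs. We may therefore assume that $w_{\rho+1}(s),\dots,w_l(s)$ are polynomials.

\emph{Step 2: choice of monomials.} Let $\nu\ge1$ be the least order of a coordinate of any $y_i(s):=y_i(w(s))$. Say it is attained by $y_{1,j}$. Put
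\[ \ell(Q)=\sum_{\hat\phi_i=\hat\phi_1}a_i\cdot(j^rQ)(y_i(s)). \]
Take $\alpha$ of maximal length with $a_{1,\alpha}\ne0$. There is a polynomial $q$ over $\C((s))$ whose $r$-jet is that of $(Y-y_1(s))^\alpha$ at $y_1(s)$ and zero at the other points in this sum. For all $N$,
\[ \ell(Y_j^Nq)=\alpha!\,a_{1,\alpha}\,y_{1,j}^N. \]
Hence there are $\beta$ and $\mu\in\mathbb Z$ such that the coefficient $\epsilon(N)$ of $s^{\nu N+\mu}$ in $\ell(Y_j^NY^\beta)$ is non-zero for infinitely many $N$.

For large $N$, $\epsilon(N)$ is an exponential polynomial in $N$. Its bases are leading coefficients of those $y_{i,j}$ that have order $\nu$. Its translates span a finite-dimensional space on which the shift is invertible. Let $p>r+|\mu|$ be a prime that exceeds this dimension and for which distinct bases have distinct $p$-th powers. Then $\max_{0\le i<p}|f(ip)|$ is a norm on that space. So there is $c_0>0$ with
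\[ \max_{0\le i<p}|\epsilon(N+ip)|\ge c_0^N\quad\text{for all large }N. \]
Infinitely many blocks with label $(n,j,\beta,p)$ occur in $\hat\phi_1$ and in none of the $\hat\phi_i\ne\hat\phi_1$. Decreasing $c_0$, we get arbitrarily large $N$ such that $|\epsilon(N)|\ge c_0^N$ and, with $e=N+|\beta|$,
\begin{equation}\label{gap}
\hat\phi_i-P_i^e\equiv\begin{cases}M_eY_j^NY^\beta&\text{if }\hat\phi_i=\hat\phi_1,\\0&\text{otherwise,}\end{cases}\quad\bmod (Y)^{e+p}.
\end{equation}

\emph{Step 3: truncation.} Below, $c$ denotes various constants independent of $e$. Fix expressions for the $E_i$ in the generators, and let $E^e,\Phi^e$ be obtained by replacing each $\hat\phi_i$ by $P_i^e$. Let $\kappa$ exceed $\nu$ and the order of $\det J$ along the arc. Let $w^0(s)$ and $J^0(s)$ be polynomial approximations of $w(s)$ and $J$ modulo $s^{\kappa+1}$, where $w^0$ keeps the last $l-\rho$ coordinates. By Taylor's formula,
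\[ \Psi(s,v)=s^{-\kappa}J^0(s)^{-1}E\bigl(w^0(s)+s^\kappa(v,0)\bigr)=v+O(s). \]
The series $\Psi^e$ formed with $E^e$ equals $\Psi+O(s^{\nu e-c})$. It is holomorphic on a fixed polydisc $\{|s|\le s_0,\ |v|\le1\}$, and by the maximum principle it is bounded there by $M_{e-1}^c$.

By the Cauchy estimates and the contraction principle, $\Psi^e=0$ has a holomorphic solution $v^e(s)$, bounded by $1$, on a disc of radius $M_{e-1}^{-c}$. The corresponding arc $w^e$ satisfies $w^e-w=O(s^{\nu e-c})$. The coefficient of $s^i$ in $\Phi^e(w^e)$ has size at most $M_{e-1}^{c(i+1)}$.

Now $\Phi(w^e)=D\Phi(w)(w^e-w)+O(s^{2\nu e-c})$. With \eqref{gap} and $a\cdot D\Phi(w)=0$ we find, for large $e$,
\[ \Phi^e(w^e)=O(s^{\nu e-c}),\qquad a\cdot\Phi^e(w^e)=M_e\,\ell(Y_j^NY^\beta)+O(s^{\nu(e+p-r)}). \]
Compare the coefficients of $s^{\nu N+\mu}$. By the first relation, only a fixed finite set of coefficients of $a$ is involved. Hence $c_0^NM_{e-1}^{e^2}\le M_{e-1}^{ce}$, which is false for large $e$.
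\end{proof}

\begin{cor}\label{onescale}
Let $\Bbbk$ be an $\R_\an$-field, $1/t>\Bbbk$ and $C\in\N$. Let $y,z$ be tuples in $\U$ with $y_i=O(t)$, $\Delta(y)\ge t^C$ and $z_i=j^rP_i^N(y_i)+O(t^{N-r})$ for all $N$. Let $\Bbbk<u_1\ll\dots\ll u_h\le t^{-C}$. Then, in $\R_\an$,
\[ \rk(y,z,u/\Bbbk)\ge\#z+h. \]
\end{cor}
\begin{proof}
Choose a bounded independent tuple $c$ in $\Bbbk$ over which the rank is the same, and put $l=\rk(c,y,z,u)$. By Fact~\ref{analytic}(1), $(c,y,z,1/u)=\Xi(w_0)$ with $\Xi$ convergent and $w_0\in\U^l$ infinitesimal. Form $\Phi$ from the components of $\Xi$, and $\Phi^N$ with $P_i^N$ in place of $\hat\phi_i$.

By Proposition~\ref{formal}, a power of $\Delta(y(w))$ independent of $N$ lies in the ideal generated by $\Phi^N$, the minors of size $\#z$ of $D\Phi^N$, and $(y(w))^{N-r-1}$. By faithful flatness this holds in $\R\{w\}$, so we can evaluate at $w_0$. We have $\Phi^N(w_0)=O(t^{N-r})$. So for large $N$ one of the minors has size at least $t^{C'}$, with $C'$ independent of $N$. Newton's method gives a regular zero $w_1=w_0+O(t^{N-r-C'})$ of $\Phi^N$. Thus $\rk(w_1)\le l-\#z$.

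Write $\Xi(w_1)=(c',y',z',1/u')$. For large $N$, the tuple $c'$ is infinitely close to $c$ over $\Bbbk$. So $c'$ is independent and $\langle c'\rangle_\an$ lies in the convex hull of $\Bbbk$. Also $\st(u_i'/u_i)=1$. By Fact~\ref{res}(3), $\rk(w_1)\ge\#c+h$. Hence $l-\#c\ge\#z+h$.
\end{proof}

\section{Expansions at Infinity}

For a smooth function $\phi$ on $\R^n$ put $\phi^\flat(y)=\phi(y/|y|^2)$. We say that $\phi$ has \emph{expansion} $\hat\phi$ if $\phi^\flat$ extends smoothly to $0$ with Taylor series $\hat\phi$. If $\phi$ is moreover analytic on $\R^n$, it is a \emph{realization} of $\hat\phi$. Schwartz functions have expansion $0$. So every series has realizations, by Borel's lemma and Fact~\ref{analytic}(2).

\begin{defn}
A set $\Vh\subset\Wh$ is \emph{free} over $\Mh$ if $\Mh(\phi_1,\dots,\phi_m)$ is controlled for all $m\ge0$ and all realizations $\phi_i$ of distinct members of $\Vh$.
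\end{defn}

\begin{defn}\label{admissible}
Let $\Mh$ be controlled. We call $F$ \emph{admissible} in the following two cases.
\begin{itemize}
\item[(a)] $F$ is a finite family of smooth functions, analytic over $\Mh$, whose expansions are distinct members of $\Wh$.
\item[(b)] $\Mh$ defines $\exp$, and $F=\eta+d(e^{|x|^2}\psi)$ is a form of positive degree on $\R^n$. Here $\eta$ is analytic, each derivative of $\eta$ has polynomial growth, $d\eta$ is definable, and the coefficients of $\psi$ are realizations of distinct members of $\Wh$.
\end{itemize}
For a point $x$, let $\dim_rx$ be the dimension of the space of $r$-jets of functions in case (a), and of closed forms of the degree of $F$ in case (b). For a tuple of points we take the sum.
\end{defn}

In both cases $\rk(j^rF(x)/x)\le\dim_rx$.

\subsection{Interpolation}

\begin{lemma}\label{interpol}
Let $R\ge m(r+2)$ and $R'=m(R+1)$. Let $x_1,\dots,x_m\in\R^n$ be distinct and within $\delta\le1/2$ of $x_1$. Let $\eta$ be a smooth form of positive degree with $C^{R'}$-norm $A$ on the unit ball around $x_1$. There are polynomial forms $\sigma$ and $\theta$, with coefficients of degree at most $R'$ and $R+1$ and of norm $O(A)$ on this ball, such that
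\begin{enumerate}
\item $\sigma$ is a semialgebraic function of the $x_i$ and the $j^{R-1}d\eta(x_i)$;
\item $\eta$ and $\sigma+d\theta$ have the same $r$-jet at each $x_i$;
\item $j^R(\eta-\sigma-d\theta)(x_1)=O(A\delta)$.
\end{enumerate}
The constants depend only on $n,m,R$.
\end{lemma}
\begin{proof}
Let $\sigma$ have least Euclidean coefficient norm, in the variable $x-x_1$, subject to $j^{R-1}d\sigma(x_i)=j^{R-1}d\eta(x_i)$ for all $i$. A Kergin interpolant of $\eta$ satisfies these conditions, so $\sigma=O(A)$.

Put $\gamma_0=\eta-\sigma$. We construct $\gamma_i=\gamma_{i-1}-du_i$ with vanishing $R$-jets at $x_1,\dots,x_i$ and $\|u_i\|_{C^{R+2}}=O(A)$. Let $\rho$ be the distance from $x_i$ to the earlier points, with $\rho=1$ for $i=1$. The Taylor polynomial of degree $R$ of $\gamma_{i-1}$ at $x_i$ is closed, and its coefficients of degree $l$ are $O(A\rho^{R+1-l})$. Let $v$ be its radial primitive. Fix a smooth $\chi$ that equals $1$ near $0$ and is supported in the ball of radius $1/2$. Then $u_i=\chi((x-x_i)/\rho)\,v$ has the required properties.

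Let $\theta$ be a Kergin interpolant of degree $R+1$ of $\sum u_i$, with nodes among the $x_i$ and each $x_i$ listed at least $r+2$ times. Fact~\ref{kergin} gives (2) and (3).
\end{proof}

By transfer, Fact~\ref{kergin} and Lemma~\ref{interpol} apply to points over $\U$.

\begin{lemma}\label{cluster}
Let $F$ be admissible and let $\Oh$ be the convex hull of an $\Mh$-field. Let $x$ be a tuple of distinct points over $\Oh$, and let $v$ contain one point of $x$ from each residue class. Let $L$ be an $\Mh$-field containing $x$ and $j^rF(x)$. For all large $R$ there is an $\Mh$-field $L'\supset L$ with
\[ \rk(L'/L)\le\dim_Rv-\dim_rx,\qquad\overline{j^RF(v)}\subset\overline{L'}. \]
\end{lemma}
\begin{proof}
It suffices to treat one class $x_1,\dots,x_m$, with $v=x_1$. Each derivative of $F$ is bounded in case (a) and is $O(e^{2|x|^2})$ in case (b). So its norm on the unit ball around $x_1$ lies in $\Oh$. In case (a), let $P$ be a Kergin interpolant of $F$ of degree $R$ with nodes the $x_i$, each listed at least $r+1$ times. In case (b), let $P=\sigma+d\theta$ be given by Lemma~\ref{interpol} for $F$.

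For large $R$, the conditions $j^rP(x)=j^rF(x)$ are $\dim_rx$ independent linear conditions on $P$, respectively on the closed form $d\theta$. So $P$ lies in an affine space over $L$ of dimension $\dim_Rv-\dim_rx$. Moreover $j^R(F-P)(v)$ has residue $0$. Adjoin the coefficients of $P$ to $L$.
\end{proof}

\subsection{From a rank inequality to o-minimality}

\begin{prop}\label{adjoin}
Let $F$ be admissible. Assume {\rm(H)} and the following condition.
\begin{itemize}
\item[(S)] For every $\Mh$-field $\Bbbk$, every $r$ and every non-empty tuple $x$ of distinct points with all $|x_i|>\Bbbk$, we have $\rk(x,j^rF(x)/\Bbbk)>\dim_rx$.
\end{itemize}
Then $\Mh(F)$ is controlled.
\end{prop}
\begin{proof}
Suppose that a square basic map $G$ has infinitely many regular zeros. Then it has a regular zero $w$ that is not real. Let $x$ be the distinct infinite points at which $F$ is evaluated in $G(w)$, and let $r$ bound the orders of the derivatives that occur. Near the bounded points $F$ is $\Mh$-definable. The rank of $(w,j^rF(x))$ exceeds $\dim_rx$, by (S) if $x$ is non-empty and because $w$ is not real otherwise.

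Let $Z$ be a $C^1$ cell of $\Mh$ that contains $(w,j^rF(x))$ and has dimension equal to this rank. Every $\Mh$-definable identity at this point holds near it on $Z$. This applies to the equations $G=0$, to coincidences between points, and in case (b) to the equations expressing $dF=d\eta$. So on tangent vectors $(\dot w,\dot z)$ of $Z$, the equations $\dot z_i=D(j^rF)(x_i)\dot x_i$ are at most $\dim_rx$ linear conditions. A non-zero solution has $\dot w\ne0$ and $DG(w)\dot w=0$. This contradicts regularity. By Fact~\ref{omin}(1), $\Mh(F)$ is o-minimal.

It remains to check (R). We may assume that the points $x$ are distinct and infinite. Write $x=(x',x'')$, where $x''$ are the points over the convex hull of $\Bbbk$. Put $L_r=\langle w,j^rF(x)\rangle_\Mh$, which has rank at most $\#w+\dim_rx$. Apply Lemma~\ref{cluster} to $L_r$ and $x''$. By (S), $L'$ has rank at least $\dim_rx'$ over a lift. Hence
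\[ \rk\overline{L'}\le\#w+\dim_Rv. \]
By continuity $\overline{j^RF(v)}=j^RF(\bar v)$, and by (S) the rank of $(\bar v,j^RF(\bar v))$ is at least $\dim_Rv$. So $\overline{L_r}$ has rank at most $\#w$ over $(\bar v,j^\infty F(\bar v))$. This bound is independent of $r$, and (R) follows.
\end{proof}

\begin{thm}\label{base}
The set $\Wh$ is free over $\R_\an$.
\end{thm}
\begin{proof}
Let $F$ be a finite family of realizations of distinct series. Let $\Bbbk\subset L$ be $\R_\an$-fields with $\rk(L/\Bbbk)<\infty$. Suppose that $L$ contains distinct points $x$ with all $|x_i|>\Bbbk$, the jets $j^rF(x)$, and elements $\Bbbk<u_1\ll\dots\ll u_h$. We claim that
\begin{equation}\label{strong}
\rk(L/\Bbbk)\ge\dim_rx+h.
\end{equation}
Taking $u_1=|x_1|$ gives (S). Taking $\Bbbk=\R$ and $L=\langle w,j^rF(x)\rangle_\an$ gives (H), with bound $\#w$. So the claim and Proposition~\ref{adjoin} prove the theorem.

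We use induction on the number of points. Without points, \eqref{strong} is Fact~\ref{res}(3). Otherwise put $t=1/\min|x_i|$. The convex hull $\Oh$ of $\langle t\rangle_\an$ consists of the elements bounded by a power of $1/t$, and it contains $\Bbbk$. Write $x=(x',x'')$, where $x''$ are the points over $\Oh$. Let $h_1$ of the $u_i$ lie in $\Oh$. Apply Lemma~\ref{cluster} to $x''$, and let $\Bbbk_1\supset\Bbbk$ be a lift in $L'$. Since $x''$ is non-empty, induction gives
\[ \rk(L'/\Bbbk_1)\ge\dim_rx'+h-h_1. \]
Up to errors smaller than every power of $t$, the field $\Bbbk_1$ contains the points $y_i=v_i/|v_i|^2$, the jets $j^RF^\flat(y_i)$ and $u_1,\dots,u_{h_1}$. The $y_i$ have non-zero residues, distinct for the same function. By Taylor's formula Corollary~\ref{onescale} applies, and
\[ \rk(\Bbbk_1/\Bbbk)\ge\dim_Rv+h_1. \]
Add the two inequalities and use $\rk(L'/L)\le\dim_Rv-\dim_rx''$ to get \eqref{strong}.
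\end{proof}

\section{Persistence of Freeness}

In this section $\Vh$ is free over $\Mh$. Freeness concerns all realizations, so it tolerates flat perturbations. We first express this in terms of finitely many points.

A \emph{configuration} $y$ is a tuple of distinct pairs $(\hat\phi_i,y_i)$, where $\hat\phi_i\in\Vh$ and $y_i$ is a non-zero infinitesimal argument. Let $\Ph_{N,D}$ be the affine space of families $P=(P_{\hat\phi})$, indexed by the series that occur, of polynomials of degree at most $D$ with $P_{\hat\phi}\equiv\hat\phi\bmod(Y)^N$. We write $j^rP(y)$ for $(j^rP_{\hat\phi_i}(y_i))_i$.

\begin{defn}
A tuple $z$ is a \emph{virtual $r$-jet} at $y$ if for every $N$ there are $D$ and a bounded $P\in\Ph_{N,D}(\U)$ with $z=j^rP(y)$.
\end{defn}

\begin{lemma}\label{glue}
Let $N_\nu\to\infty$. For each $\nu$ let $S_\nu$ be a set of real pairs $(y,P)$, with all $y_i\ne0$ and with $P$ in a bounded subset of some $\Ph_{N_\nu,D}$. Assume that $y$ can be arbitrarily small in $S_\nu$. Then there are $(y^\nu,P^\nu)\in S_\nu$ and disjoint compact shells $C_\nu$, containing the points $y_i^\nu$ in their interiors, with the following property. For all choices of $r_\nu$ and $\epsilon_\nu>0$, some family $\phi$ of realizations satisfies $\|\phi^\flat-P^\nu\|_{C^{r_\nu}(C_\nu)}<\epsilon_\nu$ for all $\nu$.
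\end{lemma}
\begin{proof}
Let $h$ be a family of compactly supported smooth functions with the given Taylor series. Let $\chi$ be a cut-off function equal to $1$ near $0$. The $C^{N_\nu-1}$-norm of $\chi(Y/\rho)(P-h)$ is $O(\rho)$, uniformly for the $P$ occurring in $S_\nu$. Choose successively a small $\rho_\nu$, a pair with $y^\nu$ much smaller, and a still smaller $\rho_\nu'$. Then
\[ h+\sum_\nu\bigl(\chi(Y/\rho_\nu)-\chi(Y/\rho_\nu')\bigr)(P^\nu-h) \]
converges in $C^\infty$, has the same Taylor series as $h$, and equals $P^\nu$ on a shell around $y^\nu$. Invert the variable and apply Fact~\ref{analytic}(2) with a sufficiently small Schwartz error.
\end{proof}

\begin{prop}\label{virtual}
Let $z$ be a virtual $r$-jet at a non-empty configuration $y$.
\begin{enumerate}
\item If $\Bbbk$ is an $\Mh$-field and all $1/|y_i|>\Bbbk$, then $\rk(y,z/\Bbbk)>\#z$.
\item For a definable smooth map $g$ on $\R^l$ and $w\in\U^l$, the height $\hgt(w,j^\infty g(w),y,z)$ has a bound depending only on $g$ and the list of the $\hat\phi_i$.
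\end{enumerate}
\end{prop}
\begin{proof}
(1) Take a counterexample with the fewest points. Choose an independent tuple $c^*$ in $\Bbbk$ over which $(y,z)$ has the same rank, and a $C^1$ cell $Z$ of least dimension containing $(c^*,y,z)$. Shrinking $Z$, we may assume the following.
\begin{itemize}
\item The fibres $Z_c$ are the zero sets of submersions $G(c,\cdot,\cdot)$, with $G$ definable and $C^1$ on an open set. They have dimension $\#z+\delta$ with $\delta\le0$.
\item On $Z$ we have $\Delta(y)\ne0$.
\item For each proper subset $I$ of the indices, the projection of $Z_c$ to $(y_I,z_I)$ has rank at least $\#z_I$ everywhere. This uses minimality.
\end{itemize}

Fix $N$. Take $D$ so large that the $r$-jets of elements of $\Ph=\Ph_{N,D}$ can be prescribed at twice as many non-zero points as there are in $y$, and that $z=j^rP(y)$ with $P$ in a real open ball $B\subset\Ph$. The statement ``there are arbitrarily small $y$ and $P\in B$ with $(y,j^rP(y))\in Z_c$'' holds in $\Bbbk$ for $c=c^*$. So it holds for some real $c=c_N$. For this $c$, the set
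\[ W=\{(y,P)\mid(y,j^rP(y))\in Z_c\} \]
is an affine bundle over $Z_c$, of dimension $\dim\Ph+\delta$.

We claim that $W\to\Ph$ is an immersion on a dense subset. Otherwise there is $(y,P)\in W(\U)$ of rank $\dim W$ with $\rk(y/P)>0$. Let $y'$ have the same type as $y$ over $P$ and be independent of $y$ over $P$. Put $z=j^rP(y)$ and $z'=j^rP(y')$. A point common to $y$ and $y'$ is definable over $P$. So the common points are the $y_i=y_i'$ with $i$ in some proper subset $I$. Since $(y,z)$ is generic in $Z_c$, we have $\rk(y_I,z_I)\ge\#z_I$, and hence
\[ \rk(y,z,y',z')\le2(\#z+\delta)-\#z_I. \]
The jets $z,z'$ impose $2\#z-\#z_I$ independent conditions on $P$. Therefore
\[ \rk(y,y',P)\le\dim\Ph+2\delta\le\rk(y,P). \]
This contradicts $\rk(y'/y,P)>0$ and proves the claim.

So there are real pairs $(y,P)$, with $P\in B$ and $y$ arbitrarily small, such that $y$ is a regular zero of a square subsystem of $G(c_N,Y,j^rP(Y))=0$. Apply Lemma~\ref{glue}, using this set of pairs $N$ times for each $N$. Regular zeros survive small perturbations. We obtain one family $\phi$ of realizations such that, for every $N$, the finitely many square subsystems of $G(c_N,Y,j^r\phi^\flat(Y))=0$ have together at least $N$ regular zeros. This contradicts uniform finiteness in the o-minimal structure $\Mh(\phi)$.

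(2) Suppose that there is no bound. For each $h$ there are then $w,y,r,z$ and globally subanalytic functions $u_1,\dots,u_h$ of $(w,j^{r'}g(w),y,z)$, for some $r'$, whose values form a chain. Extending them from a cell, we may assume that they are continuous on an open set containing this tuple. By transfer, for each $N$ the open conditions
\[ N<u_1,\qquad u_i^N<u_{i+1}\quad(i<h) \]
hold at real tuples $(w,j^{r'}g(w),y,j^rP(y))$, with $y$ arbitrarily small and $P$ in a bounded subset of some $\Ph_{N,D}$. Apply Lemma~\ref{glue} to all pairs $h\le N$. For the resulting $\phi$, saturation shows that $\hgt(w,j^\infty g(w),x,j^\infty\phi(x))$ is unbounded as $w$ and a fixed number of points $x$ vary. But $\Mh(\phi)$ is controlled.
\end{proof}

\begin{thm}\label{persist}
Let $F$ be admissible, with its series in $\Vh_0\subset\Vh$. Then $\Vh\setminus\Vh_0$ is free over $\Mh(F)$.
\end{thm}
\begin{proof}
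If $\phi$ realizes distinct series of $\Vh\setminus\Vh_0$, then $\Vh_0$ is free over $\Mh(\phi)$. Replacing $\Mh$ by $\Mh(\phi)$, we only have to show that $\Mh(F)$ is controlled. We check (S) and (H). Let $x$ be a tuple of distinct infinite points, and put $y_i=x_i/|x_i|^2$.

In case (a), $z=j^rF^\flat(y)$ is a virtual jet: use Kergin interpolation with $0$ listed $N$ times. The tuples $(x,j^rF(x))$ and $(y,z)$ generate the same field. So (S) and (H) follow from Proposition~\ref{virtual} and \eqref{local}.

In case (b), divide $x$ into classes $C$ of infinitely close points, and pick $x_C\in C$. Lemma~\ref{interpol}, applied to $\eta$, gives $\sigma_C$ and $\theta_C$ of norm at most a power of $|x_C|$. Let $\chi$ be a real cut-off function, equal to $1$ near $0$, with support so small that its translates by the $x_C$ are disjoint. Put
\[ f(X)=e^{-|X|^2}\sum_C\chi(X-x_C)\,\theta_C(X). \]
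For $x_i\in C$ we then have
\begin{equation}\label{hide}
j^rF(x_i)=j^r\sigma_C(x_i)+j^rd\bigl(e^{|X|^2}(\psi+f)\bigr)(x_i).
\end{equation}

Let $z$ consist of the $(r+1)$-jets of $(\psi_I+f_I)^\flat$ at the $y_i$, for all coefficients $I$. We claim that $z$ is virtual. For $\psi_I^\flat$ we argue as in case (a). Each derivative of $f$ is smaller than every power of $1/|X|$ on the support of $f$. So for every $N$ all derivatives of $|Y|^{-2N}f_I^\flat$ are bounded. A Kergin interpolant of this function, multiplied by $|Y|^{2N}$, is a bounded polynomial in $(Y)^N$ with the same jets as $f_I^\flat$ at the $y_i$. This proves the claim.

By \eqref{hide}, $j^rF(x)$ is the image of $z$ under an affine map. By Lemma~\ref{interpol}(1), this map is defined over the $\R_\an$-field generated by the $x_i$, $e^{|x_i|^2}$ and $j^\infty d\eta(x_i)$. So (H) follows from Proposition~\ref{virtual}(2) and \eqref{local}. The linear part maps onto the $r$-jets of closed forms and hence has rank $\dim_rx$. As $d\eta$ and $\exp$ are definable,
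\[ \rk(y,z/\Bbbk)\le\rk(x,j^rF(x)/\Bbbk)+\#z-\dim_rx. \]
Now Proposition~\ref{virtual}(1) gives (S).
\end{proof}

\section{Definable de Rham Theorem}

We need to solve two kinds of problems, a Poincar\'e problem and a Cousin problem.
\begin{itemize}
\item[(P)] Given a closed definable analytic form $\omega$ of positive degree on $\R^n$, find an analytic primitive.
\item[(C)] Given a definable analytic manifold $X$, a cover by two definable open sets $U_1,U_2$, and $\omega\in\Omega^k_\defin(U_1\cap U_2)$, write $\omega=\omega_1-\omega_2$ with $\omega_i$ analytic on $U_i$.
\end{itemize}

\begin{lemma}\label{solve}
Let $\Mh$ define $\exp$ and let $\Vh$ be free over $\Mh$. Let $\Vh_0\subset\Vh$ contain infinitely many series in each number of variables. Every problem {\rm(P)} or {\rm(C)} over $\Mh$ has a solution definable in an expansion $\Mh(F)$ over which $\Vh\setminus\Vh_0$ is free.
\end{lemma}
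\begin{proof}
(P) In degree one let $F$ be a primitive, and apply Corollary~\ref{liouville} to each $\Mh(\phi)$.

In higher degree, Proposition~\ref{growth} gives $l$ such that all derivatives of $\omega$ are $O(\exp_l|x|)$. Let $\tau$ apply the $(l+1)$-st iterate of $\arsinh$ to each coordinate. This is a definable analytic diffeomorphism of $\R^n$ whose derivatives of positive order are bounded. So all derivatives of $\tau^*\omega$ are $O(1+|x|)$. The radial homotopy formula gives an analytic primitive $\eta$ of $\tau^*\omega$ whose derivatives have polynomial growth. Form $F$ as in Definition~\ref{admissible}(b), with series from $\Vh_0$. Then $(\tau^{-1})^*F$ is a primitive of $\omega$, and Theorem~\ref{persist} applies.

(C) By Facts~\ref{fischer} and~\ref{analytic}(3) we can write $\omega=\alpha_1-\alpha_2=\beta_1-\beta_2$, where $\alpha_i$ is definable and smooth on $U_i$ and $\beta_i$ is analytic on $U_i$. The forms $\alpha_i-\beta_i$ glue to a smooth form $u$ on $X$. Embed $X$ definably and smoothly as a closed submanifold of $\R^N$; the word analytic still refers to the given atlas of $X$. Let $p$ be the nearest point retraction on a definable tubular neighbourhood within distance $1$ of $X$. Let $\chi$ be a definable smooth function supported in this neighbourhood and equal to $1$ on $X$.

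Let $\psi$ be a $k$-form on $\R^N$ whose coefficients realize distinct series from $\Vh_0$. By Fact~\ref{analytic}(2) there is an analytic form $v$ on $X$ so close to $u-\psi|_X$ that
\[ f=\chi\cdot p^*(u-\psi|_X-v) \]
has Schwartz coefficients. Put $F=\psi+f$, so that $F|_X=u-v$. The forms
\[ \omega_i=\alpha_i-F|_{U_i}=\beta_i+v \]
are analytic and definable in $\Mh(F)$, and their difference is $\omega$.

It remains to see that the coefficients of $F$ are analytic over $\Mh$. Take a finite definable atlas of $X$ subordinate to $U_1,U_2$. Above a chart $\kappa$ in $U_i$, the coefficients are locally analytic functions of $x$, $\chi$, $j^1p$, $j^1(\kappa\circ p)$ and the coefficients of $p^*\alpha_i$. These finitely many functions are definable and smooth. Multiplying them by definable cut-off functions for a shrinking of the cover gives the required map $g$ on $\R^N$. So Theorem~\ref{persist} applies, in case (a).
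\end{proof}

\begin{lemma}\label{cover}
In a controlled structure that defines $\exp$, every definable open $U\subset\R^n$ is a finite union of open sets definably analytically diffeomorphic to $\R^n$.
\end{lemma}
\begin{proof}
Decompose $U$ into analytic cells. A cell of dimension $d$ is an analytic graph over an open cell in $d$ of the coordinates. So it has a definable analytic chart $\R^d\times\R^{n-d}$ in which it is $\R^d\times\{0\}$. By exponential boundedness, $U$ contains a tube $\{|y|<\epsilon/\exp_l(|x|^2)\}$ in this chart. Such a tube is definably analytically diffeomorphic to $\R^n$.
\end{proof}

\begin{thm}[Main Theorem]\label{main}
There is an exponentially bounded o-minimal expansion $\Rh$ of $\R_{\an,\exp}$, with analytic cell decomposition, such that the following hold for every $\Rh$-definable analytic manifold $X$.
\begin{enumerate}
\item $H^i(X_\defin,\Omega^k_\defin)=0$ for all $i\ge1$ and $k\ge0$.
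\item The inclusion of $\Omega^\bullet_\defin(X)$ into the complex of all smooth forms is a quasi-isomorphism. Hence integration induces a natural isomorphism of algebras
\[ H^\bullet\bigl(\Omega^\bullet_\defin(X)\bigr)\xrightarrow{\ \sim\ }H^\bullet_{\mathrm{sing}}(X,\R). \]
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{base} and Corollary~\ref{liouville}, $\Wh$ is free over $\Mh_0=\R_\an(\arsinh)=\R_{\an,\exp}$. Let $\mathfrak c$ be the cardinality of the continuum. Divide $\Wh$ into sets $\Wh_{i,\xi}$, for $i\in\N_0$ and $\xi<\mathfrak c$, each containing infinitely many series in each number of variables.

Suppose that $\Mh_i$ has $\mathfrak c$ definable sets and that the union of the $\Wh_{i',\xi}$ with $i'\ge i$ is free over it. Up to isomorphism there are $\mathfrak c$ problems (P) and (C) over $\Mh_i$. Solve them one after another by Lemma~\ref{solve}, using $\Wh_{i,\xi}$ at step $\xi$ and taking unions at limit steps. The unused series stay free at limit steps, because a union of a chain of controlled structures is controlled. Call the result $\Mh_{i+1}$. The union $\Rh$ of the $\Mh_i$ is controlled, hence exponentially bounded. Every problem (P) or (C) over $\Rh$ has a solution in $\Rh$.

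(1) We use a standard argument, compare \cite{GS}. Let $\mathcal F$ be a sheaf on $X_\defin$ such that $\mathcal F(U_1)\oplus\mathcal F(U_2)\to\mathcal F(U_1\cap U_2)$ is always onto. We show by induction on $i\ge1$ that $H^i(U,\mathcal F)=0$ for all definable open $U$. By the Mayer--Vietoris sequence, the map
\[ H^i(U_1\cup U_2,\mathcal F)\to H^i(U_1,\mathcal F)\oplus H^i(U_2,\mathcal F) \]
is injective; this uses the surjectivity for $i=1$ and the induction hypothesis for $i>1$. Every class of positive degree vanishes on the members of some finite cover, so it is zero. By (C) this applies to $\Omega^k_\defin$. By partitions of unity it applies also to the sheaf $\mathcal E^k$ of all smooth $k$-forms on $X_\defin$.

(2) By (P) and Lemma~\ref{cover}, $\Omega^\bullet_\defin$ is a resolution of the constant sheaf $\R$ on $X_\defin$. By Lemma~\ref{cover} and the classical Poincar\'e lemma, so is $\mathcal E^\bullet$. Both resolutions are acyclic, so the inclusion is a quasi-isomorphism on global sections. The classical de Rham theorem completes the proof.
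\end{proof}

\begin{finrem}
\begin{enumerate}
\item The series in $\Wh$ are explicit, but $\Rh$ depends on many choices. No hypothesis beyond ZFC is used.
\item We have treated analytic forms only. For the complexes of definable $C^q$-forms of \cite{HKO} with $q\le\infty$, on an $\Rh$-definable analytic manifold, Theorem~\ref{main} gives surjectivity of the comparison map. We do not prove injectivity. Our argument hides a primitive at infinity and relies on analyticity at bounded points.
\item Constructible forms are definable in $\Rh$. So every exact constructible analytic form on a globally subanalytic analytic manifold has an analytic primitive in this one o-minimal structure. We do not claim that the primitive is constructible.
\end{enumerate}
\end{finrem}

\end{document}
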